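\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ex}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}

\title{Randomized dual optimal stopping without knowledge of the Snell envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belomestny and Schoenmakers showed that a random perturbation built from the Snell envelope makes the Doob martingale the only minimizer of the dual stopping problem. We remove the need to know the Snell envelope. We classify the independent perturbations that select the Doob martingale in every problem. We then show that branching a trajectory once, at a random date, gives a convex objective whose excess over its minimum is at least $1/(2J)$ times the distance to the Doob martingale, where $J$ is the number of periods. This constant is optimal among all normalized convex simulation schemes with one restart. The resulting linear program has statistical error of order $1/N$ up to a logarithm, for $N$ samples of a bounded loss. Finally, the almost sure identity between the randomized maximum and the value of the problem can be kept if convexity is given up, and for $J\ge2$ no simulation scheme keeps both.

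\medskip\noindent\textbf{JEL Classification} G12 $\cdot$ G13 $\cdot$ C63
\end{abstract}

\section{Introduction}

A Bermudan claim with discounted rewards $Z_0,\dots,Z_J$ has the value $Y_0^\star=\sup_\tau\E[Z_\tau]$, where $\tau$ runs through the stopping times. In high dimensions this value is computed by simulation. Regression methods such as that of Longstaff \& Schwartz \cite{LS} produce a stopping rule and hence a lower bound. Upper bounds come from the duality of Rogers \cite{R} and Haugh \& Kogan \cite{HK},
\begin{equation}\label{dual}
Y_0^\star=\min_{M\text{ martingale},\ M_0=0}\E\Bigl[\max_{0\le j\le J}(Z_j-M_j)\Bigr].
\end{equation}
Over a linear family of martingales, the sample version of \eqref{dual} is a linear program \cite{DFM}. The minimizer one would like to find is the Doob martingale $M^\star$ in the decomposition $Y^\star=Y_0^\star+M^\star-A^\star$ of the Snell envelope, because it makes the maximum deterministic and provides the hedge. However, there are usually many other minimizers, some with large variance \cite{SZH,BS}.

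Several remedies aim at zero variance at time $0$. These are variance penalization \cite{B}, maximization over all simulated trajectories \cite{BHS}, and randomization of the initial value \cite{BBS}; the last of these keeps the linear program and improves its convergence rate. Zero variance does not characterize $M^\star$, though \cite{SZH}. Other methods proceed backward in time \cite{SZH,AKL,YW}. In particular, Alfonsi, Kebaier \& Lelong \cite{AKL} obtain $M^\star$ as the unique solution of $J$ successive strictly convex problems, one for each increment.

Our starting point is the main result on randomization of Belomestny \& Schoenmakers \cite[Theorem~3.2 and Corollary~3.3]{BS}. They add to $Z_j-M_j$ the noise
\begin{equation}\label{oracle}
\eta_j=\xi_j\,(Y_j^\star-Z_j+A_j^\star),
\end{equation}
with suitable centered i.i.d.\ $\xi_j\le1$. For $M^\star$ the maximum still equals $Y_0^\star$ almost surely, while every other optimal martingale acquires a larger mean and a positive variance. This result is qualitative, and \eqref{oracle} involves the solution of the problem. Their practical substitutes for \eqref{oracle} are supported in \cite{BS} by experiments.

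In this paper we determine what can be achieved when the solution is unknown. We first classify all independent noises that work for every stopping problem (Theorem~\ref{class}). For $J\ge2$, no real-valued noise always selects $M^\star$, and i.i.d.\ noise does not even preserve its optimality. We then draw the randomization from a second continuation of the trajectory, started at a random date. This recovers the conclusions of \cite{BS} with an observable noise (Theorem~\ref{value}), at the price of convexity, and that price is unavoidable (Theorem~\ref{nogo}). Our main result, Theorem~\ref{main}, keeps convexity instead. It replaces uniqueness by a linear growth estimate around $M^\star$, under no assumption beyond integrability, with a constant that cannot be improved (Theorem~\ref{sharp}). It leads to a finite-sample error bound and to exact recovery of $M^\star$ from finitely many trajectories (Theorem~\ref{sample}).

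Section~\ref{SecCh} treats independent noise and Section~\ref{SecBr} treats branching. The longer proofs are collected in Section~\ref{SecPr}, and Section~\ref{SecEx} works out two examples.

\section{Characterization of universal randomizations}\label{SecCh}

Let $J\ge1$ and let $(\Omega,\F,\PP)$ be a standard Borel probability space with a filtration $(\F_j)_{0\le j\le J}$, where $\F_0$ is trivial. The reward $Z$ is adapted and integrable. We write $\E_j$ for the conditional expectation given $\F_j$, and $\Delta X_j=X_j-X_{j-1}$. The Snell envelope and the continuation values are given by
\[
Y_J^\star=Z_J,\qquad C_k=\E_k[Y_{k+1}^\star],\qquad Y_k^\star=Z_k\vee C_k,\qquad 0\le k<J,
\]
so that $\Delta M^\star_{k+1}=Y^\star_{k+1}-C_k$ and $\Delta A^\star_{k+1}=Y_k^\star-C_k\ge0$. Let $\M$ be the space of martingales starting at $0$. For $M\in\M$ we always put
\[
S=M^\star-M,\qquad \|S\|=\sum_{j=1}^J\E|\Delta S_j|.
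\]
This norm dominates $\E\max_j|S_j|$. For $0\le k<J$ define
\[
\vartheta_k(M)=\max_{k<j\le J}(Z_j-M_j+M_k),\qquad e_k=\vartheta_k(M)-C_k,\qquad
\sigma_k=\min\{j>k:Z_j=Y_j^\star\}.
\]
The maximum in \eqref{dual} is $U(M):=Z_0\vee\vartheta_0(M)$.

\begin{lemma}\label{basic}
For $M\in\M$ and $0\le k<J$,
\begin{equation}\label{sandwich}
X_k:=S_{\sigma_k}-S_k\ \le\ e_k\ \le\ \max_{k<j\le J}(S_j-S_k).
\end{equation}
Moreover $\E_{k+1}[X_k]=\Delta S_{k+1}$ and $\E_k[X_k]=0$. In particular $\vartheta_k(M^\star)=C_k$ and $\E_k[e_k]\ge0$.
\end{lemma}

\begin{proof}
Since $C_k=Y_0^\star+M_k^\star-A_{k+1}^\star$, we have for $j>k$
\[
Z_j-M_j+M_k-C_k=S_j-S_k-(Y_j^\star-Z_j)-(A_j^\star-A_{k+1}^\star).
\]
Both brackets are nonnegative. They vanish at $j=\sigma_k$, because $Y_i^\star=C_i$ for $k<i<\sigma_k$. This gives \eqref{sandwich}, and the rest is optional sampling.
\end{proof}

A \emph{noise} is a random vector $\eta=(\eta_0,\dots,\eta_J)$, independent of $\F$, with entries in $[-\infty,\infty)$ that are not all $-\infty$. The value $-\infty$ deletes a date from the maximum. The randomized dual objective is $\E[\Phi(Z-M)]$, where
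\[
\Phi(x)=\E\Bigl[\max_j(x_j+\eta_j)-\max_j\eta_j\Bigr],\qquad x\in\R^{J+1}.
\]
Subtracting $\max_j\eta_j$ only serves to avoid moment conditions. We call $\eta$ \emph{consistent} if $M^\star$ minimizes this objective over $\M$ in every stopping problem with horizon $J$. We call it \emph{selective} if $M^\star$ is always the only minimizer. Let $\kappa=\min\{j:\eta_j>-\infty\}$, and define finite measures on $\R$ by
\[
\nu_k=\PP(\kappa=k,\ \eta_J>-\infty,\ \eta_k-\eta_J\in\cdot\,),\qquad 0\le k<J.
\]

\begin{theorem}\label{class}
\begin{description}
\item[(i)] A noise is consistent if and only if, almost surely, $\eta_j=\eta_J$ for all $j>\kappa$.
\item[(ii)] A consistent noise is selective if and only if $\supp\nu_0=\R$ and $\supp\nu_k\supset(-\infty,0]$ for $0<k<J$.
\end{description}
\end{theorem}

Thus one has to start the maximum at a random date and perturb only its first argument. For instance, take $\kappa$ uniform on $\{0,\dots,J-1\}$, let $\eta_\kappa$ be an independent standard normal variable, and put $\eta_j=0$ for $j>\kappa$. For real-valued noise, as used in \cite{BS}, we obtain the following.

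\begin{corollary}\label{real}
\begin{description}
\item[(i)] If $J\ge2$, no real-valued noise is selective, and no real-valued nondegenerate i.i.d.\ noise is consistent.
\item[(ii)] For each $B>0$ there is a bounded centered noise, depending only on $B$ and $J$, for which $M^\star$ is the only minimizer in every problem with $0\le Z\le B$.
\end{description}
\end{corollary}

Part (i) covers the i.i.d.\ uniform noise tried in \cite[Section~5]{BS}. It also covers log-sum-exp smoothing of the maximum, which corresponds to Gumbel noise. Perturbing only the date $0$, as in the linear programs of \cite{BS}, is consistent but not selective.

\begin{remark}
The sufficiency parts of Theorem~\ref{class} refine a Jensen argument of \cite[Section~1.2]{AKL}, where the functional $\sum_k\E[\varphi(Z_k-\vartheta_k(M))]$ with convex $\varphi$ is considered. Consistent noises correspond to nonincreasing functions $\varphi$ that depend on $k$. Some such restriction is needed when the sum is minimized as a whole rather than backward. Indeed, for $\varphi(x)=x^2$ and $Z=(2,0,0)$, the martingale $(0,0,\pm1)$ gives $7/2$, while $M^\star=0$ gives $4$.
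\end{remark}

\section{Randomized dual representations by branching}\label{SecBr}

Draw a date $K\in\{0,\dots,J-1\}$ with probabilities $w_k>0$. Simulate one trajectory up to $K$ and continue it twice, independently. Formally, given $K=k$, the pair $(\omega,\omega')$ has the law
\[
F\times F'\mapsto\E\bigl[\PP(F\mid\F_k)\,\PP(F'\mid\F_k)\bigr].
\]
A prime indicates evaluation at $\omega'$. On $\{K=k\}$, any $\F_k$-measurable variable agrees almost surely with its primed copy. One sample costs at most two trajectories, and no conditional expectation is estimated.

The use of two continuations is familiar from Bellman residual minimization \cite{Ba}. That $M^\star$ is characterized by the $\F_k$-measurability of all $\vartheta_k(M)$ is observed in \cite{SZH,AKL}. Together, these ideas give an observable replacement for the factor in \eqref{oracle}.

\begin{theorem}\label{value}
Let $\xi_0,\dots,\xi_J$ be i.i.d.\ standard normal and independent of $(K,\omega,\omega')$. Put
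\[
\eta_j=\xi_j\,|\vartheta_K(M)-\vartheta_K'(M)|,\qquad \widetilde U(M)=\max_{0\le j\le J}(Z_j-M_j+\eta_j).
\]
Then $\widetilde U(M^\star)=Y_0^\star$ almost surely. For every other $M\in\M$, we have $\E[\widetilde U(M)]>Y_0^\star$, and $\widetilde U(M)$ is not almost surely constant.
\end{theorem}

\begin{proof}
For $M^\star$ the noise vanishes by Lemma~\ref{basic}, and $U(M^\star)=Z_0\vee C_0=Y_0^\star$. If $M\ne M^\star$, let $k+1$ be the last date with $\PP(\Delta S_{k+1}\ne0)>0$. By \eqref{sandwich}, $e_k=\Delta S_{k+1}$. Its conditional law given $\F_k$ is centered, and hence nondegenerate with positive probability. So $\PP(\vartheta_K\ne\vartheta_K')>0$. For $x\in\R^{J+1}$ and $r>0$, the variable $\max_j(x_j+r\xi_j)$ has no atoms and its mean exceeds $\max_jx_j$. Now condition on $(K,\omega,\omega')$ and use $\E[U(M)]\ge Y_0^\star$.
\end{proof}

The function $\widetilde U$ need not be convex in $M$. To obtain convexity, we maximize over both continuations:
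\begin{equation}\label{loss}
\ell(M)=\vartheta_K(M)\vee\vartheta_K'(M),\qquad D(M)=\ell(M)-\ell(M^\star),\qquad \Ex(M)=\E[D(M)].
\end{equation}
This can be viewed as the maximum over trajectories of \cite{BHS}, taken over only two trajectories but from a random date on. The loss $\ell$ is a maximum of at most $2J$ affine functions of $M$. It involves neither $Y^\star$ nor a scale parameter.

\begin{theorem}\label{main}
For every stopping problem and every $M\in\M$,
\begin{equation}\label{growth}
\frac12\sum_{k=0}^{J-1}w_k\,\E|\Delta S_{k+1}|\ \le\ \Ex(M)\ \le\ 2\,\E\Bigl[\max_{0\le j\le J}S_j\Bigr]\ \le\ \|S\|.
\end{equation}
In particular, $M^\star$ is the only minimizer of the convex functional $\E[\ell(M)]$. Furthermore,
\begin{equation}\label{self}
\E|U(M)-Y_0^\star|\le\frac{2}{w_0}\,\Ex(M)\qquad\text{and}\qquad \E|D(M)|\le3\,\Ex(M).
\end{equation}
\end{theorem}

Unlike a uniqueness statement, \eqref{growth} is informative for families that do not contain $M^\star$. The next corollary is immediate.

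\begin{corollary}\label{quasi}
If $K$ is uniform, then
\begin{equation}\label{unif}
\frac1{2J}\,\|M-M^\star\|\le\Ex(M)\le\|M-M^\star\|.
\end{equation}
Hence a minimizer $\overline M$ of $\E[\ell(M)]$ over an arbitrary set $\mathcal N\subset\M$ satisfies
$\|\overline M-M^\star\|\le2J\inf_{M\in\mathcal N}\|M-M^\star\|$.
\end{corollary}

To show that these results cannot be improved, we must say what it means to work without the solution. Fix a finite rooted tree of depth $J$ with a reward at each node. Every choice $p$ of strictly positive transition probabilities turns it into a stopping problem. Adapted processes are then vectors indexed by the nodes.

A \emph{convex scheme} is a randomized algorithm that knows the tree and the rewards, but has access to $p$ only through draws. Initially only the root is visited. In a draw, the algorithm chooses a visited nonterminal node and receives a child sampled according to $p$, which becomes visited. For every $p$ it stops almost surely, and it returns a real convex function $L$ of the values of $M$ at the visited nodes. Its choices and its output depend measurably on the \emph{transcript}, which consists of its random seed and the outcomes of the draws. This definition admits independent noise, pilot estimates and nested simulation of any size.

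\begin{theorem}\label{nogo}
For each $J\ge2$ there is a finite tree with rewards on which no convex scheme has both of the following properties for all $p$:
\begin{description}
\item[(a)] $L(M^\star)=Y_0^\star$ almost surely;
\item[(b)] $\E[L(M)]>Y_0^\star$ for all $M\in\M\setminus\{M^\star\}$.
\end{description}
\end{theorem}

A \emph{restart} is a draw, other than the first, that is not made at the node just received. A scheme is \emph{normalized} if $L$ is $1$-Lipschitz for the maximum norm, as the maximum in \eqref{dual} is. The function
\[
\ell(M)-M_K=\max_{j>K}\bigl[(Z_j-M_j)\vee(Z_j'-M_j')\bigr]
\]
has the same mean as $\ell(M)$, and it is a normalized convex scheme with one restart. So the case $b=1$ of the next theorem shows that $1/(2J)$ in \eqref{unif} is the best constant any such scheme can guarantee.

\begin{theorem}\label{sharp}
Let $J\ge1$ and $b\ge0$ be integers and let $c>b/(2J)$. There is a finite tree with rewards on which no normalized convex scheme with at most $b$ restarts satisfies
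\begin{equation}\label{cgrowth}
\E[L(M)-L(M^\star)]\ge c\,\|M-M^\star\|\qquad\text{for all $p$ and all }M\in\M.
\end{equation}
\end{theorem}

We now pass to samples. Let $M^\alpha=\sum_{i=1}^d\alpha_iM^{(i)}$, where $M^{(1)},\dots,M^{(d)}\in\M$ are linearly independent and $\alpha$ ranges over a compact set $\mathcal A\subset\R^d$. Let $\widehat M$ minimize, over this family, the average of $\ell$ on $N$ independent copies of $(K,\omega,\omega')$. If $\mathcal A$ is a polytope, this is a linear program with $d+N$ variables and at most $2NJ$ constraints besides those of $\mathcal A$. Put $G=\sup_{\alpha\in\mathcal A}|D(M^\alpha)|$, which is integrable. Expectations involving $\widehat M$ are taken with the sample held fixed.

\begin{theorem}\label{sample}
\begin{description}
\item[(i)] Let $B\ge0$ and $0<\delta<1/2$. With probability at least $1-2\delta$,
\[
\Ex(\widehat M)\le2\min_{\alpha\in\mathcal A}\Ex(M^\alpha)
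+78B\,\frac{(d+1)\log(4NJ+1)+\log(16/\delta)}{N}+\frac6\delta\,\E[(G-B)^+].
\]
\item[(ii)] If the family contains $M^\star$, then almost surely $\widehat M=M^\star$ for all sufficiently large $N$.
\end{description}
\end{theorem}

\subsubsection*{Discussion}

One may ask three things of a randomization that selects $M^\star$: that it can be simulated without the solution, that it is convex, and that it returns $Y_0^\star$ almost surely at $M^\star$. Any two are attainable, by \cite{BS}, Theorem~\ref{value} and Theorem~\ref{main}. By Theorem~\ref{nogo}, all three are not. The third is the cheapest to give up, since the value can be computed afterwards from $U(\widehat M)$. Indeed, with $w_k=\frac1{2J}+\frac12 1_{\{k=0\}}$, Theorem~\ref{main} gives
\[
\E|U(\widehat M)-Y_0^\star|\le4\,\Ex(\widehat M),\qquad \|\widehat M-M^\star\|\le4J\,\Ex(\widehat M).
\]
If $G\le B$, the statistical error is therefore of order $Bd/N$ for the upper bound and $BJd/N$ for the martingale, up to logarithms. No margin condition and no condition on a Gram matrix is needed. Section~\ref{rate} shows that the order $BJd/N$ is optimal.

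\begin{remark}
Our estimates are in $L^1$ and allow parameters to be shared between dates. Suppose instead that $Z$ is square integrable and that each $\Delta M_j$ ranges over its own closed subspace of $L^2$ martingale increments, with orthogonal projection $\Pi_j$. Then the backward least squares algorithm of \cite{AKL} applies. Its error bound in \cite[Section~2.1]{AKL} grows like $2^J$, but this growth can be removed as follows.

Put $\varepsilon_j=\|(1-\Pi_j)\Delta M_j^\star\|_2$ and $u_j=\max_{i\ge j}(Z_i-M_i+M_j)-Y_j^\star$. The algorithm sets $\Delta M_j=\Pi_j(Y_j^\star+u_j)$. Hence
\[
\Delta S_j=(1-\Pi_j)\Delta M_j^\star-\Pi_ju_j,\qquad
|u_{j-1}|\le|e_{j-1}|=|(1-\Pi_j)(\Delta M_j^\star+u_j)|.
\]
By Pythagoras and the triangle inequality, $T_j=(\|u_j\|_2^2+\sum_{i>j}\|\Pi_iu_i\|_2^2)^{1/2}$ satisfies $T_{j-1}\le T_j+\varepsilon_j$, and $T_J=0$. Thus $\|S_J\|_2^2\le\sum_j\varepsilon_j^2+T_0^2\le(J+1)\sum_j\varepsilon_j^2$.
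\end{remark}

\section{Proofs}\label{SecPr}

\subsection{Proof of Theorem~\ref{class}}

\emph{Necessity in (i).} Fix $1\le k\le i\le J$. For $t\in\R$ consider the two reward paths
\[
x_j(t)=t\,1_{\{j\ge k\}},\qquad \tilde x_j(t)=(t-1_{\{j\ne i\}})\,1_{\{j\ge k\}}.
\]
Let a fair coin, revealed at date $k$, choose between them, and let nothing else be random. On both paths $Y_k^\star=t$, so $M^\star=0$. Put $f(t)=\Phi(x(t))$ and $g(t)=\Phi(\tilde x(t))$. Comparing $M^\star$ with the martingale that jumps by $\mp s$ at date $k$, consistency yields
\[
f(t+s)+g(t-s)\ge f(t)+g(t)\qquad\text{for all }s,t\in\R.
\]
Since $f$ and $g$ are convex, it follows that $f'=g'$ outside a countable set. Let
\[
a=\max_{j<k}\eta_j,\qquad \beta=\max_{j\ge k}\eta_j,\qquad \tilde\beta=\max_{j\ge k}(\eta_j-1_{\{j\ne i\}})\le\beta.
\]
The left derivatives of $f$ and $g$ are $\PP(\beta+t>a)$ and $\PP(\tilde\beta+t>a)$. Therefore $\PP(\tilde\beta+t\le a<\beta+t)=0$ for all $t$ in a countable dense set. On $\{\kappa<k\}$ the variable $a$ is finite, so $\tilde\beta=\beta$ almost surely there. This forces $\eta_i=\beta$. As $i\ge k$ was arbitrary, $\eta_k=\dots=\eta_J$ almost surely on $\{\kappa<k\}$.

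\emph{Sufficiency in (i).} If $\kappa=J$ or $\eta_J=-\infty$, only $\eta_\kappa$ is finite, and the contribution to the objective does not depend on $M$. If $\kappa=k<J$ and $\eta_k-\eta_J=u\in\R$, then
\[
\max_j(Z_j-M_j+\eta_j)-\max_j\eta_j=(Z_k+u)\vee\vartheta_k(M)-M_k-u^+.
\]
With $v_k(u)=Z_k-C_k+u$, this gives
\begin{equation}\label{excess}
\E[\Phi(Z-M)]-\E[\Phi(Z-M^\star)]=\sum_{k=0}^{J-1}\E\int\bigl(v_k(u)\vee e_k-v_k(u)^+\bigr)\,\nu_k(du).
\end{equation}
By Lemma~\ref{basic}, replacing $e_k$ by $X_k$ does not increase any term. The resulting terms are nonnegative by Jensen's inequality, since $v_k(u)$ is $\F_k$-measurable and $\E_k[X_k]=0$.

\emph{Sufficiency in (ii).} If $X$ is centered and nondegenerate, the function $v\mapsto\E[v\vee X]-v^+$ is nonnegative, continuous, and positive at $0$. Apply this to the conditional law of $X_k$ given $\F_k$. If \eqref{excess} vanishes, we obtain
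\begin{equation}\label{vanish}
S_{\sigma_k}=S_k\quad\text{almost surely on }\{C_k-Z_k\in\supp\nu_k\}.
\end{equation}
By the support conditions, $S_{\sigma_0}=0$, and $S_{\sigma_k}=S_k$ on $\{Z_k=Y_k^\star\}$ for $0<k<J$. Passing from each date with $Z_k=Y_k^\star$ to the next, we reach $S_J=0$. Hence $S=0$.

\emph{Necessity in (ii).} If the condition fails, there are $k$ and $u_0\notin\supp\nu_k$ such that $k=0$ or $u_0<0$. Take the deterministic reward with $Z_k=-u_0$ and $Z_j=0$ for $j\ne k$, so that $M^\star=0$. Let $M$ jump by $\pm s$ at date $k+1$ according to a fair coin. Choose $s>0$ smaller than the distance from $u_0$ to $\supp\nu_k$ and, if $k>0$, smaller than $Z_k$. Then $e_l=0$ for $l\ne k$, and $e_k=\mp s$. Also $|v_k(u)|=|u-u_0|>s$ on $\supp\nu_k$. So \eqref{excess} vanishes, although $M\ne M^\star$. \qed

\subsection{Proof of Corollary~\ref{real}}

For real-valued noise $\kappa=0$. Thus $\nu_1=0$, and consistency requires $\eta_1=\eta_2$ almost surely. This proves (i).

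For (ii), let $K$ be uniform on $\{0,\dots,J-1\}$. Given $K=k$, let $\xi$ be uniform on the interval $[-B,B+2JB(J-1-k)]$. Then
\[
\eta_j=-JB\,1_{\{j<K\}}+\xi\,1_{\{j=K\}}
\]
is bounded and centered. Replace $-JB$ by $-\infty$. This does not increase $\max_j(Z_j-M_j+\eta_j)$ for any $M$. For $M^\star$ it changes nothing, because $A_J^\star\le JB$ gives
\[
Z_j-M_j^\star-JB\le Y_0^\star-A^\star_{K+1}=\max_{i>K}(Z_i-M_i^\star).
\]
It therefore suffices to treat the modified noise. It is consistent, and $C_k-Z_k\in[-B,B]\subset\supp\nu_k$ for all $k$. So \eqref{vanish} shows, as before, that $M^\star$ is its only minimizer. \qed

\subsection{Proof of Theorem~\ref{main}}

\begin{lemma}\label{two}
Let $X,X'$ be i.i.d.\ and integrable with $\E[X]\ge0$, and let $D=X\vee X'$. Then $\E[D]\ge\E[X^+]$ and $\E|D|\le3\,\E[D]$.
\end{lemma}

\begin{proof}
Let $q=\PP(X<0)$. We have $D^+\ge X^++(X')^+1_{\{X<0\}}$ and $D^-\le X^-1_{\{X'<0\}}$. Hence
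\[
\E[D^+]\ge(1+q)\,\E[X^+],\qquad \E[D^-]\le q\,\E[X^-]\le q\,\E[X^+].
\]
It follows that $\E[D]\ge\E[X^+]\ge\E[D^-]$, and so $\E|D|=\E[D]+2\,\E[D^-]\le3\,\E[D]$.
\end{proof}

By Lemma~\ref{basic}, $\ell(M^\star)=C_K=C_K'$, so $D(M)=e_K\vee e_K'$. Given $K=k$ and $\F_k$, the variables $e_k,e_k'$ are i.i.d.\ with nonnegative mean. Applying Lemma~\ref{two} conditionally gives the second inequality in \eqref{self}, and
\begin{equation}\label{pos}
\Ex(M)\ge\sum_{k=0}^{J-1}w_k\,\E[e_k^+].
\end{equation}
By Lemma~\ref{basic} and Jensen's inequality,
\begin{equation}\label{jensen}
\E[e_k^+]\ge\E[X_k^+]\ge\E[(\Delta S_{k+1})^+]=\tfrac12\,\E|\Delta S_{k+1}|.
\end{equation}
This proves the lower bound in \eqref{growth}.

Next let $R=\max_{0\le j\le J}S_j\ge0$. By \eqref{sandwich} and $S_K=S_K'$, we have $D(M)\le R+R'-S_K$. Since $K$ is independent of $\omega$, $\E[S_K]=0$. Therefore
\[
\Ex(M)\le2\,\E[R]\le2\sum_{j=1}^J\E[(\Delta S_j)^+]=\|S\|.
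\]
Finally, $|U(M)-Y_0^\star|\le|e_0|$, and $\E|e_0|\le2\,\E[e_0^+]$ because $\E[e_0]\ge0$. Together with \eqref{pos}, this gives the first inequality in \eqref{self}. \qed

\subsection{Proof of Theorem~\ref{nogo}}

The laws of the transcript under different $p$ are equivalent. Indeed, the number of draws is finite, and the likelihood ratio is a finite product of ratios of positive transition probabilities.

Let $J=2$; for larger $J$, prolong each leaf by a path with constant reward. The root has reward $1$ and two children $x,y$ with reward $0$. The node $y$ has one child, with reward $0$. The node $x$ has two children, with rewards $\pm1$. For $|t|<1$, give $x$ and $y$ probability $1/2$ each, and give the children of $x$ the probabilities $(1\pm t)/2$. Let $\Q_t$ be the law of the transcript. For every $t$ we have $Y_0^\star=1$, and the Doob martingale $M^\star(t)$ is given by
\[
\Delta M_1^\star(t)=\begin{cases}t^+/2&\text{at }x,\\-t^+/2&\text{at }y,\end{cases}\qquad
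\Delta M_2^\star(t)=\begin{cases}Z_2-t&\text{after }x,\\0&\text{after }y.\end{cases}
\]
The midpoint $\overline M=\frac12\bigl(M^\star(\frac12)+M^\star(-\frac12)\bigr)$ has the increments $\pm\frac18$ and $Z_2$. So it is a martingale for $t=0$, and it differs from $M^\star(0)$.

If (a) holds, then $L(M^\star(\pm\frac12))=1$ almost surely under $\Q_{\pm1/2}$, and hence also under $\Q_0$. By convexity, $L(\overline M)\le1$ almost surely under $\Q_0$. This contradicts (b). \qed

\subsection{Proof of Theorem~\ref{sharp}}

The idea is that linear growth requires a kink at $M^\star$, and that for generic $p$ a kink can occur only where the simulation has branched.

Fix $\epsilon\in(0,1)$ and $n\ge1$. Give every nonterminal node $n$ ``up'' children and $n$ ``down'' children. Let $W_j$ be the number of up steps minus the number of down steps until date $j$, and let $Z_j=W_j-j$. Let $I$ be the set of nonterminal nodes. For $t\in(-\epsilon,\epsilon)^I$, give each up child of $v$ the probability $(1+t_v)/(2n)$ and each down child the probability $(1-t_v)/(2n)$. Then $Z$ is a supermartingale, so $Y^\star=Z$. At a node $u$,
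\[
M^\star(t)_u=W_u-\sum_{v\text{ strict ancestor of }u}t_v.
\]
We use this formula for all $t\in\R^I$. Suppose that a normalized convex scheme with at most $b$ restarts satisfies \eqref{cgrowth}, and let $\Q_t$ be the law of its transcript.

\emph{Choice of $t$.} For each transcript, $\Lambda(t)=L(M^\star(t))$ is convex on $\R^I$, and so it is differentiable almost everywhere. By Fubini's theorem there is $t\in(-\epsilon,\epsilon)^I$ at which $\Lambda$ is differentiable $\Q_0$-almost surely. By equivalence, this also holds $\Q_t$-almost surely. Fix this $t$ and write $M^\star=M^\star(t)$.

\emph{Growth requires splits.} Call a node \emph{split} if it has both a visited up child and a visited down child. Let $H_k$ be the event that some node at date $k$ is split. The martingale $V_j=\Delta M^\star_{k+1}1_{\{j>k\}}$ satisfies $|V_j|\le1+\epsilon$. It also satisfies $\|V\|\ge1-\epsilon^2$, since the conditional mean of $|\Delta M^\star_{k+1}|$ at $v$ is $1-t_v^2$.

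Outside $H_k$, the increment $\Delta M_{k+1}^\star$ takes a single value $a_v$ on the visited children of each node $v$ at date $k$. Put $a_v=0$ if $v$ has no visited child or lies at another date. Then $M^\star\pm hV$ agrees with $M^\star(t\mp ha)$ on all visited nodes. So, almost surely outside $H_k$,
\[
\frac{L(M^\star+hV)+L(M^\star-hV)-2L(M^\star)}{h}\longrightarrow0\qquad\text{as }h\downarrow0.
\]
By convexity and normalization, this quotient always lies in $[0,2(1+\epsilon)]$. By \eqref{cgrowth}, its mean is at least $2c(1-\epsilon^2)$. Dominated convergence outside $H_k$ yields
\begin{equation}\label{split}
\Q_t(H_k)\ge c\,(1-\epsilon),\qquad 0\le k<J.
\end{equation}

\emph{Counting splits.} There are at most $(b+1)J$ draws, and every child has probability at most $1/n$. So the probability that some draw returns an already visited node is at most $(b+1)^2J^2/n$. If this never happens, every draw that is not a restart is made at a node with no visited child, and it cannot create a split. A restart creates a split with conditional probability at most $(1+\epsilon)/2$. Summing \eqref{split} over $k$ therefore gives
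\[
cJ(1-\epsilon)\le\frac{b(1+\epsilon)}2+\frac{(b+1)^2J^3}{n}.
\]
Since $c>b/(2J)$, this is false for small $\epsilon$ and large $n$, which depend only on $J$, $b$ and $c$. \qed

\subsection{Proof of Theorem~\ref{sample}}

(i): Write $P$ for the law of $(K,\omega,\omega')$, $P_N$ for the empirical measure, and $D_\alpha=D(M^\alpha)$. We use the relative deviation inequalities of Vapnik and Chervonenkis, in the form of \cite[Theorem~5.1]{BBL}. If a class of sets picks out at most $\Gamma$ subsets of any $2N$ points, and $\epsilon=(\log\Gamma+\log(8/\delta))/N$, then with probability at least $1-\delta$ all its sets $F$ satisfy
\[
P(F)-P_N(F)\le2\sqrt{\epsilon P(F)},\qquad P_N(F)-P(F)\le2\sqrt{\epsilon P_N(F)}.
\]
The second inequality implies $\sqrt{P_N(F)}\le\sqrt{P(F)}+2\sqrt\epsilon$. Consequently
\begin{equation}\label{vc}
|P_N(F)-P(F)|\le2\sqrt{\epsilon P(F)}+4\epsilon\le\tfrac19P(F)+13\epsilon.
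\end{equation}

Apply this to the sets $\{D_\alpha>t\}$, with $\alpha\in\mathcal A$ and $t\in\R$, and to their complements. On $2N$ points, membership is determined by which of $m\le4NJ$ affine functions of $(\alpha,t)\in\R^{d+1}$ are positive. There are at most $\sum_{i\le d+1}\binom mi\le(m+1)^{d+1}$ such patterns. So we may take $\Gamma=2(4NJ+1)^{d+1}$.

The truncation of $D_\alpha$ to $[-B,B]$ equals $\int_0^B(1_{\{D_\alpha>t\}}-1_{\{D_\alpha\le-t\}})\,dt$, and it differs from $D_\alpha$ by at most $(G-B)^+$. Put
\[
r=26B\epsilon+(P+P_N)(G-B)^+.
\]
Integrating \eqref{vc} over $t$ and using \eqref{self}, we get for all $\alpha\in\mathcal A$
\[
|P_ND_\alpha-\Ex(M^\alpha)|\le\tfrac19P|D_\alpha|+r\le\tfrac13\Ex(M^\alpha)+r.
\]
Since $\widehat M$ minimizes $P_ND_\alpha$, it follows that $\frac23\Ex(\widehat M)-r\le\frac43\Ex(M^\alpha)+r$. That is,
\[
\Ex(\widehat M)\le2\,\Ex(M^\alpha)+3r\qquad\text{for all }\alpha\in\mathcal A.
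\]
By Markov's inequality, $(P+P_N)(G-B)^+\le2\,\E[(G-B)^+]/\delta$ with probability at least $1-\delta$. This proves (i).

(ii): We use the standard argument for sharp minima in sample average approximation; compare \cite{SH}. Let $\mathcal V$ be the span of the $M^{(i)}$. For $S\in\mathcal V$, let $h(S)=X_K\vee X_K'$, with $X_k$ as in \eqref{sandwich}. The function $h$ is positively homogeneous, and it is Lipschitz in $S$ with an integrable constant. By Lemma~\ref{two} and \eqref{jensen},
\[
Ph(S)\ge\tfrac12\bigl(\min_kw_k\bigr)\|S\|.
\]
The strong law of large numbers holds uniformly on the compact unit sphere of $\mathcal V$. So, almost surely for all large $N$, we have $P_Nh(S)>0$ for every $S\in\mathcal V\setminus\{0\}$. If $M\ne M^\star$ belongs to the family, \eqref{sandwich} then gives
\[
P_ND(M)\ge P_Nh(M^\star-M)>0=P_ND(M^\star).
\]
Hence $\widehat M=M^\star$. \qed

\section{Examples}\label{SecEx}

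\subsection{A stylized example}

Consider the test problem of \cite{SZH} and \cite[Section~5.1]{BS}. Here $J=2$, $Z_0=0$, $Z_2=1$, and $Z_1$ is uniform on $[0,2]$. Then $Y_1^\star=Z_1\vee1$ and $M_1^\star=M_2^\star=Y_1^\star-\frac54$. For $M=\alpha M^\star$,
\[
\vartheta_0(M)=\tfrac54+(1-\alpha)\bigl(Y_1^\star-\tfrac54\bigr),\qquad\vartheta_1(M)=1.
\]
The objective in \eqref{dual} is constant on the whole interval $-4\le\alpha\le\frac83$. Half the mean absolute difference of two independent copies of $Y_1^\star$ equals $\int_1^2\frac x2(1-\frac x2)\,dx=\frac16$. For uniform $K$ we therefore obtain
\[
\E[\ell(\alpha M^\star)]=\frac98+\frac{|\alpha-1|}{12}.
\]
The flat interval is replaced by a kink located exactly at the Doob martingale.

\subsection{Optimality of the statistical rate}\label{rate}

Let $d\le4N$. At date $1$ a label $\iota\in\{0,\dots,d\}$ is revealed, with $\PP(\iota=i)=1/(4N)$ for $i\ge1$. Let $W$ be an independent simple random walk. For unknown signs $a_1,\dots,a_d$ and $a_0=\alpha_0=0$, put
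\[
Z_j=a_\iota W_j-2j,\qquad M_j^\alpha=\alpha_\iota W_j,\qquad\mathcal A=[-1,1]^d.
\]
Then $Y^\star=Z$ and $M^\star=M^a$. Since $|\Delta S_j|\le2=\Delta A_j^\star$, we have $e_k=\Delta S_{k+1}$, and so $G\le2$. Moreover,
\[
\|M^\alpha-M^\star\|=\frac J{4N}\sum_{i=1}^d|\alpha_i-a_i|.
\]
Consider any estimator $\widehat\alpha$ that sees the rewards only along $2N$ trajectories, each with law $\PP$ and sampled independently of the signs. Each label $i\ge1$ is missed with probability at least $1/2$. In that case $|\widehat\alpha_i-a_i|$ is at least $1$ on average over the sign $a_i$. So, for some choice of signs, the expected value of $\|M^{\widehat\alpha}-M^\star\|$ is at least $Jd/(8N)$. This matches the bound from Theorems~\ref{main} and~\ref{sample} up to a constant and the logarithm.

\begin{thebibliography}{99}

\bibitem{AKL} A.~Alfonsi, A.~Kebaier and J.~Lelong. A pure dual approach for hedging Bermudan options. arXiv:2404.18761, 2024.

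\bibitem{Ba} L.~Baird. Residual algorithms: reinforcement learning with function approximation. In \emph{Proc.\ 12th International Conference on Machine Learning}, 30--37, 1995.

\bibitem{B} D.~Belomestny. Solving optimal stopping problems via empirical dual optimization. \emph{Ann.\ Appl.\ Probab.}, 23(5):1988--2019, 2013.

\bibitem{BBS} D.~Belomestny, C.~Bender and J.~Schoenmakers. Solving optimal stopping problems via randomization and empirical dual optimization. \emph{Math.\ Oper.\ Res.}, 2023. doi:10.1287/moor.2022.1306.

\bibitem{BHS} D.~Belomestny, R.~Hildebrand and J.~Schoenmakers. Optimal stopping via pathwise dual empirical maximisation. \emph{Appl.\ Math.\ Optim.}, 79(3):715--741, 2019.

\bibitem{BS} D.~Belomestny and J.~Schoenmakers. From optimal martingales to randomized dual optimal stopping. arXiv:2102.01533, 2021.

\bibitem{BBL} S.~Boucheron, O.~Bousquet and G.~Lugosi. Theory of classification: a survey of some recent advances. \emph{ESAIM Probab.\ Stat.}, 9:323--375, 2005.

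\bibitem{DFM} V.~V.~Desai, V.~F.~Farias and C.~C.~Moallemi. Pathwise optimization for optimal stopping problems. \emph{Management Sci.}, 58(12):2292--2308, 2012.

\bibitem{HK} M.~Haugh and L.~Kogan. Pricing American options: a duality approach. \emph{Oper.\ Res.}, 52(2):258--270, 2004.

\bibitem{LS} F.~A.~Longstaff and E.~S.~Schwartz. Valuing American options by simulation: a simple least-squares approach. \emph{Rev.\ Financ.\ Stud.}, 14(1):113--147, 2001.

\bibitem{R} L.~C.~G.~Rogers. Monte Carlo valuation of American options. \emph{Math.\ Finance}, 12(3):271--286, 2002.

\bibitem{SZH} J.~Schoenmakers, J.~Zhang and J.~Huang. Optimal dual martingales, their analysis, and application to new algorithms for Bermudan products. \emph{SIAM J.\ Financial Math.}, 4(1):86--116, 2013.

\bibitem{SH} A.~Shapiro and T.~Homem-de-Mello. On the rate of convergence of optimal solutions of Monte Carlo approximations of stochastic programs. \emph{SIAM J.\ Optim.}, 11(1):70--86, 2000.

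\bibitem{YW} J.~Ye and H.~Y.~Wong. DeepMartingale: duality of the optimal stopping problem with expressivity and high-dimensional hedging. arXiv:2510.13868, 2025.

\end{thebibliography}

\end{document}
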